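\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{frontmatter}

\title{Pohozaev type nonexistence theorems for elliptic equations with exponential growth in dimensions two and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existence theorems based on the Trudinger--Moser and Adams inequalities require the nonlinearity $f$ to grow at most like $e^{\alpha s^2}$, and at that rate they require $sf(s)e^{-\alpha s^2}$ to be large. We show that these restrictions are imposed by the equations themselves. Under one growth condition, which covers the supercritical case and the critical borderline, the Dirichlet problem for $-\Delta u=\lambda f(u)$ has no nontrivial solution in any bounded simply connected planar domain $\Omega$ with $\lambda|\Omega|$ below a constant depending only on $f$. No assumption is made on the sign, symmetry or energy of the solution, or on the regularity of the domain. In dimension four the same condition excludes positive solutions of biharmonic equations, while sign-changing solutions exist for arbitrarily fast growth.
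\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a bounded domain. By the Trudinger--Moser inequality \cite{Moser,Trudinger}, the integral $\int_\Omega e^{4\pi u^2}dx$ is bounded on the unit ball of $W_0^{1,2}(\Omega)$. This determines the growth for which the problem
\be\label{P2}
-\Delta u=\lambda f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\ee
can be treated variationally. Throughout, $\lambda>0$, $f:\R\to\R$ is continuous and $F(s)=\int_0^sf(t)dt$. If $s^{-2}\log|f(s)|\to\alpha_0$ as $|s|\to\infty$, the growth is called subcritical, critical or supercritical according as $\alpha_0=0$, $0<\alpha_0<\infty$ or $\alpha_0=\infty$. The basic existence theorem goes back to Adimurthi \cite{Adi}. We quote the version of de Figueiredo--Miyagaki--Ruf \cite{dMR}.\\

\noindent{\bf Theorem A.} {\it Let $\Omega$ be smooth. Assume that $0<2F(s)\leq sf(s)$ for $s\neq0$, that $F(s)\leq M_0|f(s)|$ for large $|s|$, and that $\lambda\limsup_{s\to0}2F(s)/s^2$ is smaller than the first Dirichlet eigenvalue. If $f$ is subcritical, or if $f$ is critical and
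\be\label{H5}
\lim_{|s|\to\infty}sf(s)e^{-\alpha_0s^2}=+\infty,
\ee
then (\ref{P2}) has a nontrivial solution.}\\

The inequality of Adams \cite{Adams} plays the same role for $\Delta^2$ in dimension four. Starting from its whole space version by Ruf--Sani \cite{RS}, Yang \cite{Yang} solved equations of the form
$$\Delta^2u-{\rm div}(a(x)\nabla u)+b(x)u=|x|^{-\beta}f(x,u)\quad\text{in }\R^4.$$
He too assumes at most critical growth together with a lower bound like (\ref{H5}). These are his hypotheses $(H_1)$ and $(H_5)$. The critical singular inequality left open in \cite{Yang} was proved by Lam--Lu \cite{LL}.

It is natural to ask whether solutions really disappear when these two hypotheses fail. For $-\Delta$ in dimension $n\geq3$ the corresponding question was answered by Pohozaev \cite{Poh}: for a critical or supercritical power there is no nontrivial solution in a star-shaped domain. In the limiting dimension the leading energy drops out of his identity, and the argument breaks down.

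The nonexistence theorems known to us concern radial solutions. For the disc, see Atkinson--Peletier \cite{AP} and McLeod--McLeod \cite{MM} on supercritical growth, de Figueiredo--Ruf \cite{dR} and Adimurthi--Prashanth \cite{AdP} on the failure of (\ref{H5}), and Adimurthi--Yadava \cite{AY} on radial nodal solutions. The same borderline appears in the inequalities with exact growth \cite{IMN,MS}, which control functions up to the critical energy. The closest result on general domains is the recent energy bound of Hu--Wu--Zou \cite{HWZ} for positive Trudinger--Moser critical points on simply connected domains. It concerns a nonlinearity for which solutions do exist.\\

Our aim is to prove Pohozaev's theorem in the limiting dimension. We make the following assumptions.\\

\noindent$(f_1)$ $sf(s)>0$ for $s\neq0$, and $\limsup_{s\to0}f(s)/s<\infty$.\\[1ex]
\noindent$(f_2)$ $sf(s)\geq2F(s)$ for large $|s|$.\\[1ex]
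\noindent$(f_3)$ $\limsup_{|s|\to\infty}\Theta(s)<\infty$, where
$$\Theta(s)=\frac{f(s)^2}{F(s)}\exp\left(-\frac{sf(s)}{2F(s)}\right).$$

The essential assumption is $(f_3)$. It holds if $F(s)\to\infty$ and
\be\label{super}
\liminf_{|s|\to\infty}\frac{sf(s)}{F(s)\log F(s)}>2,
\ee
which corresponds to the condition $\liminf sf(s)/F(s)>2n/(n-2)$ in higher dimensions. For a critical $f$ with $f(s)/F(s)=2\alpha_0s+O(1/|s|)$, the function $\Theta(s)$ is comparable to $sf(s)e^{-\alpha_0s^2}$. In that case $(f_3)$ says exactly that the quantity in (\ref{H5}) stays bounded.

Our tool is a local inequality, in which no bound on the energy is assumed.\\

\noindent{\bf Theorem 1.1.} {\it Let $n=2m$ and assume $(f_1)$--$(f_3)$. For every $\epsilon>0$ there is $C_\epsilon=C(n,f,\epsilon)$ with the following property. Let $u\in C(\overline{B}_{4r})$ be a nonnegative distributional solution of $(-\Delta)^mu=\lambda f(u)$ in a ball $B_{4r}\subset\R^n$, where $\lambda r^n\leq1/C_\epsilon$. Put $\bar u=r^{-n}\int_{B_{4r}}u\,dx$. Then
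\be\label{local}
\lambda\int_{B_r}F(u)dx\leq\epsilon\,\bar u\,\lambda\int_{B_{3r}}f(u)dx+C_\epsilon\lambda r^n\bar u^2.
\ee}

By a solution of (\ref{P2}) we mean a distributional solution $u\in C(\overline\Omega)$ that vanishes on $\partial\Omega$. If $\Omega$ is smooth and $f$ is at most critical, every weak solution in $W_0^{1,2}(\Omega)$ is of this kind. The main result of the paper is the following.\\

\noindent{\bf Theorem 1.2.} {\it Assume $(f_1)$--$(f_3)$. There is a constant $\Lambda>0$, depending only on $f$, such that if $\Omega\subset\R^2$ is a bounded simply connected domain and $\lambda|\Omega|<\Lambda$, then $u\equiv0$ is the only solution of (\ref{P2}).}\\

As far as we know, this is new for positive solutions in any domain other than a disc, and for nonradial solutions even in a disc. Simple connectivity cannot be dropped. In an annulus the radial functions of $W_0^{1,2}$ are bounded, so the mountain-pass theorem gives solutions for all small $\lambda$, however fast $f$ grows. In higher dimensions topology alone gives no such obstruction, since critical and supercritical problems have solutions in some contractible domains \cite{Ding,Pas}. Together with Theorem A, Theorem 1.2 determines the exact threshold for solvability.\\

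\noindent{\bf Corollary 1.3.} {\it Let $\Omega\subset\R^2$ be smooth, bounded and simply connected.

(i) For $f(s)=se^{|s|^p}$ with $p\geq1$, problem (\ref{P2}) has a nontrivial solution for all small $\lambda$ if $p\leq2$, and has none for any small $\lambda$ if $p>2$.

(ii) For $f(s)=s(1+s^2)^\gamma e^{s^2}$, it has a nontrivial solution for all small $\lambda$ if $\gamma>-1$, and has none for any small $\lambda$ if $\gamma\leq-1$.}\\

In dimension four we fix $\tau\geq0$ and $\sigma>0$ and consider
\be\label{P4}
\Delta^2u-\tau\Delta u+\sigma u=\lambda f(u)\quad\text{in }\R^4,\qquad u\in W^{2,2}(\R^4)\cap L^\infty(\R^4).
\ee
On a smooth bounded domain $\Omega\subset\R^4$ we consider bounded weak solutions of
\be\label{Nav}
\Delta^2u=\lambda f(u)\quad\text{in }\Omega,\qquad u=\Delta u=0\quad\text{on }\partial\Omega.
\ee

\noindent{\bf Theorem 1.4.} {\it Assume $(f_1)$--$(f_3)$ and let $R\geq0$. There is $\lambda_0>0$ such that for $\lambda<\lambda_0$ the only solution of (\ref{P4}) with $u\geq-R$ is $u\equiv0$.}\\

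\noindent{\bf Theorem 1.5.} {\it Assume $(f_1)$--$(f_3)$, and suppose that $x\cdot\nu>0$ on $\partial\Omega$, where $\nu$ is the outer normal. There is $\lambda_0>0$ such that for $\lambda<\lambda_0$ the only nonnegative solution of (\ref{Nav}) is $u\equiv0$.}\\

Unlike in the plane, the sign conditions here are necessary. For sign-changing solutions there is no critical growth at all.\\

\noindent{\bf Theorem 1.6.} {\it Let $f$ be odd, let $f(s)=o(s)$ as $s\to0$, and suppose that $0<qF(s)\leq sf(s)$ for some $q>2$ and all $s\neq0$. Then for every $\lambda>0$ problem (\ref{P4}) has infinitely many sign-changing solutions. The same is true of (\ref{Nav}) in a ball.}\\

For example, $f(s)=s(e^{|s|^p}-1)$ with $p>2$ satisfies the hypotheses of all the above theorems. We do not determine the best values of $\Lambda$ and $\lambda_0$, and we do not treat singular weights or variable coefficients.

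Section 2 contains the proof of Theorem 1.1. In Section 3 we apply it first in the plane and then in dimension four.

\section{A local inequality for the potential energy}

In this section $n\geq2$ and $(f_1)$--$(f_3)$ hold. We write $s^+=\max\{s,0\}$, and we use repeatedly the identity
\be\label{logint}
\int_{\R^n}n\log^+\frac{r}{|z|}\,dz=|B_r|.
\ee
For $c>0$ put $\Phi_c(s)=(2cF(s)-f(s))^+$ if $s>0$, and $\Phi_c(s)=0$ if $s\leq0$. The first lemma is the only place where $(f_2)$ and $(f_3)$ are used.\\

\noindent{\bf Lemma 2.1.} {\it Let $A\geq1$, and let $u$ be a measurable function on $E\subset\R^n$ with $|\{x\in E:u(x)\geq s\}|\leq Ae^{-cs}$ for all $s\geq0$. Then for every $x_0\in\R^n$
$$\int_E\Phi_c(u)\left(1+n\log^+\frac1{|x-x_0|}\right)dx\leq\frac{CA}{c},$$
where $C$ depends only on $n$ and $f$.}\\

\noindent{\it Proof.} Choose $s_0$ and $C_0$ such that $F(s)\leq C_0s^2$ on $(0,s_0]$, while $sf(s)\geq2F(s)$ and $\Theta(s)\leq C_0$ on $[s_0,\infty)$. In the variable $y=cs>0$ set
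$$W(y)=c^2F(s)e^{-y},\qquad\theta(y)=\frac{f(s)}{2cF(s)},\qquad Q(y)=(1+y)(1-\theta(y))^+W(y).$$
Then $W'=(2\theta-1)W$ and $\Phi_c(s)=2c^{-1}e^yQ(y)/(1+y)$. We claim that
\be\label{sumQ}
\sum_{k=0}^\infty\ \sup_{k\leq y<k+1}Q(y)\leq C
\ee
with $C$ independent of $c$.

For $s\geq s_0$ we have $y\theta\geq1$ and
$$4\theta^2We^{y(1-\theta)}=\Theta(s)\leq C_0.$$
Hence $W(y)\leq w(y):=C_0y^2e^{-y/4}$ whenever $\theta\leq3/4$ or $s\leq s_0$. The points where $W\leq w$ contribute a bounded amount to (\ref{sumQ}). At every point where $W>w$ we have $s>s_0$ and $\theta>3/4$, and therefore
\be\label{grow}
W'\geq W/2,\qquad W\leq C_0e^{-y(1-\theta)}.
\ee
If also $\theta<1$, then $W\leq C_0$ and
\be\label{QW}
Q\leq W\bigl(1+\log(C_0/W)\bigr)\leq2\sqrt{C_0W}\leq 2C_0.
\ee
It remains to consider the set $Z=\{y\geq8:W(y)>w(y),\ \theta(y)<1\}$, which we may assume nonempty. Since $w$ decreases on $[8,\infty)$, the inequalities $W>w$ and $W'\geq W/2$ persist to the right of any point of $Z$. So for $y_1<y_2$ in $Z$ we get $W(y_1)\leq C_0e^{-(y_2-y_1)/2}$. Thus $y^*=\sup Z$ is finite, and (\ref{QW}) gives $Q(y)\leq2C_0e^{-(y^*-y)/4}$ on $Z$. This proves (\ref{sumQ}).

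Now let $E_k=\{x\in E:k\leq cu<k+1\}$. Then $|E_k|\leq Ae^{-k}$. By (\ref{logint}) with $r=e^{-k/n}$,
$$\int_{E_k}\left(1+n\log^+\frac1{|x-x_0|}\right)dx\leq(1+k)|E_k|+|B_1|e^{-k}\leq CA(1+k)e^{-k}.$$
On $E_k$ we have $\Phi_c(u)\leq2c^{-1}e^{k+1}(1+k)^{-1}\sup_{[k,k+1)}Q$. Summing over $k$ and using (\ref{sumQ}) completes the proof. $\hfill\Box$\\

The next lemma is Theorem 1.1 for logarithmic potentials. We measure the steepest logarithmic peak of $u$ by a number $\kappa$. This gives an exponential bound for the distribution function in the spirit of Brezis--Merle \cite{BM}, but with the exact rate $1/\kappa$. A Pohozaev identity centred at the peak then shows that $\kappa$ is small. We use the identity in the symmetrized form that is familiar from Liouville equations, see for instance \cite{Xu}.\\

\noindent{\bf Lemma 2.2.} {\it For every $\epsilon\in(0,1)$ there is $C_\epsilon=C(n,f,\epsilon)$ such that the following holds for $\lambda\leq1/C_\epsilon$. Let $u$ be bounded and continuous on $B_3$, and put $d\mu=\lambda f(u^+)\chi_{B_3}dx$ and $M=\mu(B_3)$. Suppose that
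\be\label{rep}
u(x)=n\int\log\frac1{|x-y|}\,d\mu(y)+h(x)\quad\text{in }B_2,
\ee
where $h\in C^1(B_2)$. Let $b>0$ satisfy $M\leq b$ and $|h|+|\nabla h|\leq b$ in $B_2$. Then
$$\lambda\int_{B_1}F(u^+)dx\leq\epsilon bM+C_\epsilon\lambda b^2.$$}

\noindent{\it Proof.} Let $N=\lceil1/\epsilon\rceil$, $\delta=1/(4N)$ and $L=(n+2)\epsilon^{-2}+2$. Divide $B_2\setminus B_1$ into $N$ shells of width $4\delta$. One of them, $S=\{\rho\leq|x|<\rho+4\delta\}$, satisfies $\mu(S)\leq\epsilon b$. Put $E=\overline B_{\rho+3\delta}$, so that $B_1\subset E\subset B_2$. For $t,T\geq0$ define
$$\phi_T(z)=\min\left\{T,\ n\log^+\frac\delta{|z|}\right\},\qquad m(x,t)=\mu\bigl(B_{\delta e^{-t/n}}(x)\bigr),$$
$$U(x,T)=\int\phi_T(x-y)\,d\mu(y)=\int_0^Tm(x,t)\,dt,$$
and set
\be\label{kappa}
\kappa=\max\left\{\epsilon b,\ \sup_{x\in E,\,T\geq0}\frac{U(x,T)}{T+L}\right\}.
\ee

{\it Step 1. The distribution function.} Fix $T\geq0$, and let $r=\delta e^{-T/n}$ and
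$$w_T(x)=\int n\log^+\frac r{|x-y|}\,d\mu(y).$$
By (\ref{rep}) and (\ref{kappa}),
$$u(x)\leq b+nb\log\frac1\delta+\kappa(T+L)+w_T(x),\qquad x\in E.$$
By (\ref{logint}), $\int w_T\,dx=M|B_r|$, so $|\{w_T\geq b\}|\leq|B_1|e^{-T}$. Since $b\leq\kappa/\epsilon$, outside this set we have $u<\kappa(T+K)$ on $E$, where $K=L+\epsilon^{-1}(2+n\log(1/\delta))$. As $T$ is arbitrary,
$$|\{x\in E:u\geq s\}|\leq Ae^{-s/\kappa}\quad\text{for all }s\geq0,\qquad A=1+|B_2|e^K.$$
We apply Lemma 2.1 with $c=1/\kappa$ and use $2F(u^+)\leq\kappa f(u^+)+\kappa\Phi_{1/\kappa}(u)$. For every $x_0$ and every function $\psi$ with $0\leq\psi\leq1+n\log^+(1/|x-x_0|)$, this gives
\be\label{key}
2\lambda\int_EF(u^+)\psi\,dx\leq\kappa\int_E\psi\,d\mu+C_\epsilon\lambda\kappa^2.
\ee
If $\kappa=\epsilon b$, the lemma follows by taking $\psi=1$.

{\it Step 2. The case $\kappa>\epsilon b$ does not occur.} Suppose that it does. The measure $\mu$ has a bounded density, so $U$ is bounded and continuous. Hence the supremum in (\ref{kappa}) is attained at some $(x_0,T)$, that is,
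\be\label{att}
U(x_0,T)=\kappa(T+L).
\ee
If $\rho+\delta\leq|x|\leq\rho+3\delta$, then $B_\delta(x)\subset S$ and $U(x,T)\leq\epsilon bT$. Therefore $|x_0|<\rho+\delta$, and $\overline B_\delta(x_0)\subset E$.

Write $\phi(x)=\phi_T(x-x_0)$ and $m(t)=m(x_0,t)$. Consider the Lipschitz vector field $X(x)=\phi(x)(x-x_0)$, which is supported in $\overline B_\delta(x_0)$. It satisfies $|X|\leq n$ and ${\rm div}\,X\leq n\phi$. Since $u\in C^1(B_2)$,
\be\label{poh1}
-\int X\cdot\nabla u\,d\mu=\lambda\int F(u^+)\,{\rm div}\,X\,dx\leq n\lambda\int F(u^+)\phi\,dx.
\ee
On the other hand, differentiating (\ref{rep}) and symmetrizing, we find
\be\label{poh2}
-\int X\cdot\nabla u\,d\mu=\frac n2\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu(x)d\mu(y)-\int X\cdot\nabla h\,d\mu.
\ee
For $0<|x-x_0|\leq|y-x_0|$ we have
$$X(x)-X(y)=\phi(y)(x-y)+(\phi(x)-\phi(y))(x-x_0),$$
$$0\leq\phi(x)-\phi(y)\leq n\log\frac{|y-x_0|}{|x-x_0|}\leq\frac{n|x-y|}{|x-x_0|}.$$
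So the kernel in (\ref{poh2}) is at least $\min\{\phi(x),\phi(y)\}-n$. The double integral of this minimum equals $\int_0^Tm^2dt$. Combining (\ref{poh1}), (\ref{poh2}) and (\ref{key}) with $\psi=\phi$, we obtain
$$\int_0^Tm^2dt\leq2\lambda\int F(u^+)\phi\,dx+(n+2)b^2\leq\kappa U(x_0,T)+C_\epsilon\lambda\kappa^2+(n+2)b^2.$$
Since $m^2\geq2\kappa m-\kappa^2$, the left side is at least $2\kappa U(x_0,T)-\kappa^2T$. By (\ref{att}) and $b\leq\kappa/\epsilon$, it follows that
$$L\kappa^2\leq C_\epsilon\lambda\kappa^2+(n+2)b^2\leq(C_\epsilon\lambda+L-2)\kappa^2.$$
This is impossible when $C_\epsilon\lambda\leq1$. $\hfill\Box$\\

\noindent{\it Proof of Theorem 1.1.} By scaling we may take $r=1$, and we may assume $\bar u>0$. Let $\ell_n>0$ be the constant for which $(-\Delta)^m\log(1/|x|)=\ell_n\delta_0$. Define $\mu$ as in Lemma 2.2, with $\lambda/(n\ell_n)$ in place of $\lambda$. Test the equation with a nonnegative function in $C_0^\infty(B_4)$ that equals $1$ on $B_3$. This gives $M\leq C\bar u$. The function $h$ defined by (\ref{rep}) is polyharmonic in $B_3$, and $\|h\|_{L^1(B_3)}\leq C\bar u$. Interior estimates give $|h|+|\nabla h|\leq C\bar u$ in $B_2$, with $C=C(n)$. Now (\ref{local}) follows from Lemma 2.2 with $b=C\bar u$, after renaming $\epsilon$. $\hfill\Box$

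\section{Partial differential equations related to the local inequality}

We use the following form of the Whitney covering. Every bounded open set $D\subset\R^n$ is covered by balls $B_j=B_{r_j}(x_j)$ with $r_j={\rm dist}(x_j,\partial D)/8$, such that the overlap of the concentric balls $4B_j$ is bounded by a dimensional constant.

\subsection{A simply connected nodal domain}

The constant in Theorem 1.2 is the same for all domains. This allows us to reduce the theorem to positive solutions.\\

\noindent{\bf Lemma 3.1.} {\it Assume $(f_1)$, let $\Omega\subset\R^2$ be bounded and simply connected, and let $u\not\equiv0$ solve (\ref{P2}). Then some component of $\{u\neq0\}$ is simply connected.}\\

\noindent{\it Proof.} Since $u$ is bounded, $|\Delta u|\leq C|u|$. On any component $D$, the Aleksandrov estimate (\cite{GT}, Theorem 9.1) gives $\sup_D|u|\leq C|D|^{1/2}\sup_D|u|$, with $C$ independent of $D$. Hence there are only finitely many components. Let $D$ be one of least diameter, and suppose for definiteness that $u>0$ in $D$.

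Let $\Gamma\subset D$ be a Jordan curve, with interior $J$. Then $J\subset\Omega$. If $u$ were negative at a point of $J$, the closure of the component containing that point would be a compact subset of $J$. Its diameter would then be smaller than that of $D$, which is impossible. So $u\geq0$ in $J$, and $u$ is superharmonic there. By the minimum principle $u>0$ in $J$, whence $J\subset D$. Thus $D$ is simply connected. $\hfill\Box$

\subsection{The Pohozaev identity on the disc}

Let $D$ be a bounded simply connected domain, and let $u>0$ solve (\ref{P2}) in $D$. Let $g:\D\to D$ be a conformal map from the unit disc. Put
$$v=u\circ g,\qquad d\mu=\lambda f(v)|g'|^2dz,\qquad d(z)=1-|z|,$$
where $dz$ denotes area measure. Then $-\Delta v=\mu$, and $v(z)\to0$ as $|z|\to1$. By the Riesz decomposition, $v(z)=\int G(z,w)d\mu(w)$, where
$$G(z,w)=\frac1{2\pi}\log\left|\frac{1-z\bar w}{z-w}\right|=\frac1{4\pi}\log\left(1+\frac{(1-|z|^2)(1-|w|^2)}{|z-w|^2}\right).$$
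Define
$$P(z,w)={\rm Re}\,\frac{1+z\bar w}{1-z\bar w}=\frac{1-|z|^2|w|^2}{|1-z\bar w|^2},\qquad H(z)=\int P(z,w)d\mu(w),\qquad I=\int H\,d\mu.$$
The function $H$ is positive and harmonic in $\D$. The next lemma is the Pohozaev identity on the disc, in a form that needs no regularity of $\partial D$.\\

\noindent{\bf Lemma 3.2.} {\it Assume $(f_1)$. Then $0<I<\infty$, and
\be\label{pohD}
I\leq56\pi\lambda\int_\D\frac{F(v)|g'|^2}{d}\,dz,\qquad d(z)H(z)^2\leq2I.
\ee}

\noindent{\it Proof.} In this proof $C$ may depend on $u$ and $g$. We have $\int_\D|g'|^2dz=|D|$. By the mean value inequality,
\be\label{gprime}
\pi d(z)^2|g'(z)|^2\leq\int_{|w-z|<d(z)}|g'|^2dw\longrightarrow0\quad\text{as }|z|\to1.
\ee

We first show that $v\leq Cd$. Write $d\mu=Vv\,dz$, where $0\leq V\leq C|g'|^2$. For $\rho<1$ let $V_\rho=V\chi_{\{|z|>\rho\}}$ and $S\varphi=\int G(\cdot,w)V_\rho\varphi\,dw$. By (\ref{gprime}),
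$$\eta:=\int V_\rho\,dw+\sup d^2V_\rho\longrightarrow0\quad\text{as }\rho\to1.$$
If $|w-z|\geq d(z)/2$, then $d(w)\leq3|z-w|$, so $G(z,w)\leq C$ and $G(z,w)d(w)\leq Cd(z)$. On the disc $|w-z|<d(z)/2$, the quantities $d(w)$ and $d(z)$ are comparable, and the integral of $G(z,\cdot)$ is at most $Cd(z)^2$. Hence $S1\leq C\eta$ and $Sd\leq C\eta\,d$. Fix $\rho$ so that $C\eta\leq1/2$. The function $(V-V_\rho)v$ is bounded, so $v\leq C_1d+Sv$ for some $C_1$. Iterating, we get $v\leq2C_1d+2^{-k}\sup v$ for every $k$. Thus $v\leq Cd$.

It follows that $d\mu\leq Cd\,|g'|^2dz$. Splitting the disc in the same way and using (\ref{gprime}), we find
$$\sup_z\int\frac{d\mu(w)}{|z-w|}<\infty.$$
Both $P(z,w)$ and $|\nabla_zG(z,w)|$ are at most $2/|z-w|$. So $I$ is finite, and the next computation is justified by Fubini's theorem. Differentiating $G(tz,tw)$ at $t=1$ gives $(z\cdot\nabla_z+w\cdot\nabla_w)G=-P/(2\pi)$. Therefore
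$$\frac I{4\pi}=-\int z\cdot\nabla v\,d\mu=-\lambda\int_\D|g'|^2z\cdot\nabla F(v)\,dz=2\lambda\int_\D F(v)|g'|^2\,{\rm Re}\left(1+\frac{zg''}{g'}\right)dz.$$
There is no boundary term, since $F(v)|g'|^2\leq Cd^2|g'|^2\to0$. Koebe's estimate $|g''/g'|\leq6/(1-|z|^2)$, see \cite{Pom}, now yields the first inequality in (\ref{pohD}).

The kernel $P(z,w)=1+2\,{\rm Re}\sum_{k\geq1}z^k\bar w^k$ is positive semidefinite. By the Cauchy--Schwarz inequality, $H(z)^2\leq P(z,z)I\leq2I/d(z)$. $\hfill\Box$

\subsection{Proofs of Theorem 1.2 and Corollary 1.3}

\noindent{\it Proof of Theorem 1.2.} Suppose that $u\not\equiv0$, and let $D$ be the component given by Lemma 3.1. The function $-f(-s)$ also satisfies $(f_1)$--$(f_3)$, so we may assume that $u>0$ in $D$. We use the notation of the previous subsection. Now $C$ denotes absolute constants.

Take a Whitney covering $\{B_j\}$ of $D$, and put
$$z_j=g^{-1}(x_j),\qquad d_j=d(z_j),\qquad H_j=H(z_j),\qquad\bar u_j=r_j^{-2}\int_{4B_j}u\,dx.$$
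Let $\varphi_j$ be an automorphism of $\D$ with $\varphi_j(0)=z_j$. The Schwarz lemma, applied to $\varphi_j^{-1}\circ g^{-1}$ on $8B_j$, shows that
$$4B_j\subset g\circ\varphi_j\bigl(\{|\zeta|\leq1/2\}\bigr).$$
Hence on $g^{-1}(4B_j)$ the function $d$ is comparable to $d_j$. By Harnack's inequality, $H$ is comparable to $H_j$ there.

By Koebe's theorems, $|(g\circ\varphi_j)'(\zeta)|\leq Cr_j$ for $|\zeta|\leq1/2$. Using the invariance of $G$ and the formula $\int_\D G(\zeta,w)d\zeta=(1-|w|^2)/4$, we obtain
\be\label{mean}
\bar u_j\leq C\int_\D v\circ\varphi_j\,d\zeta=\frac C4\int\frac{(1-|z_j|^2)(1-|w|^2)}{|1-z_j\bar w|^2}\,d\mu(w)\leq Cd_jH_j.
\ee

Let $\epsilon>0$, and suppose that $\lambda|\Omega|\leq1/C_\epsilon$. Since $r_j^2\leq|\Omega|$, Theorem 1.1 applies in every ball $4B_j$. By (\ref{pohD}), (\ref{local}) and (\ref{mean}),
\begin{align*}
I&\leq C\sum_j\frac\lambda{d_j}\int_{B_j}F(u)dx\\
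&\leq C\epsilon\sum_jH_j\,\mu\bigl(g^{-1}(3B_j)\bigr)+CC_\epsilon\lambda\sum_jr_j^2d_jH_j^2\\
&\leq C\epsilon I+CC_\epsilon\lambda|\Omega|I.
\end{align*}
In the last step we used the bounded overlap and the second inequality in (\ref{pohD}). Fix $\epsilon$ with $C\epsilon\leq1/2$. Since $0<I<\infty$, we get $CC_\epsilon\lambda|\Omega|\geq1/2$. Thus $\lambda|\Omega|$ is bounded below by a positive constant that depends only on $f$. $\hfill\Box$\\

\noindent{\it Proof of Corollary 1.3.} We first check that (\ref{super}) and $F\to\infty$ imply $(f_2)$ and $(f_3)$. Put $a=sf/(2F)$. For some $\delta>0$ and large $|s|$ we have $a\geq(1+\delta)\log F$. Hence $a\to\infty$, and
$$\Theta=4s^{-2}a^2Fe^{-a}\leq4a^2e^{-\delta a/(1+\delta)}$$
is bounded.

In case (i), $sf/(F\log F)\to p$, so Theorem 1.2 applies when $p>2$. In case (ii), integration by parts gives
$$F(s)=\tfrac12(1+s^2)^\gamma e^{s^2}\bigl(1+O(s^{-2})\bigr).$$
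Thus $sf/(2F)=s^2+O(1)$, and $\Theta(s)$ is comparable to $|s|^{2+2\gamma}$. So Theorem 1.2 applies when $\gamma\leq-1$.

In the remaining cases $f(s)/s$ increases on $(0,\infty)$, and $F\leq M_0|f|$ for large $|s|$. Moreover $f$ is subcritical or satisfies (\ref{H5}). So Theorem A applies for all small $\lambda$. $\hfill\Box$

\subsection{Nonexistence in $\R^4$}

\noindent{\it Proof of Theorem 1.4.} Let $u\geq-R$ solve (\ref{P4}). Then $f(u)\in L^2(\R^4)$, so $u\in W^{4,2}(\R^4)$. Test the equation with $\eta(x/\rho)\,x\cdot\nabla u$, where $\eta$ is a cut-off function equal to $1$ near the origin, and let $\rho\to\infty$. This gives the Pohozaev identity
\be\label{poh4}
\tau\int_{\R^4}|\nabla u|^2dx+2\sigma\int_{\R^4}u^2dx=4\lambda\int_{\R^4}F(u)dx.
\ee
Choose $C_R$ with $|f(s)|\leq C_R|s|$ on $[-R,0]$, and assume that $C_R\lambda\leq1$. Then
\be\label{eq4}
\Delta^2u-\tau\Delta u=\lambda f(u^+)+k,\qquad|k|\leq(\sigma+1)|u|.
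\ee
In the rest of the proof $C$ depends only on $\tau$ and $\sigma$.

Consider concentric balls $B_1\subset\dots\subset B_4$ of radii $1,\dots,4$, with an arbitrary centre. Put
$$d\mu=\frac\lambda{32\pi^2}f(u^+)\chi_{B_3}dx,\qquad w(x)=4\int\log\frac1{|x-y|}\,d\mu(y),\qquad h=u-w.$$
Testing (\ref{eq4}) with a cut-off function gives $M=\mu(B_3)\leq C\|u\|_{L^2(B_4)}$. In $B_3$ we have $\Delta^2w=\lambda f(u^+)$, and so
$$\Delta^2h-\tau\Delta h=\tau\Delta w+k.$$
The kernels $\log|x|$ and $|x|^{-2}$ belong to $L^{3/2}_{\rm loc}(\R^4)$. Hence $w$ and $\Delta w$ have norm at most $CM$ in $L^{3/2}(B_3)$. Interior estimates and the Sobolev embedding give
$$\|h\|_{C^1(B_2)}\leq C\|h\|_{W^{4,3/2}(B_2)}\leq C\|u\|_{L^2(B_4)}.$$
Apply Lemma 2.2 with $b=C\|u\|_{L^2(B_4)}$. For $\lambda\leq1/C_\epsilon$ we obtain
$$\lambda\int_{B_1}F(u^+)dx\leq C(\epsilon+C_\epsilon\lambda)\int_{B_4}u^2dx.$$
We integrate this over all centres, and use $F(u)\leq C_Ru^2$ where $u\leq0$. Then (\ref{poh4}) yields
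$$2\sigma\int_{\R^4}u^2dx\leq C(\epsilon+C_\epsilon\lambda+C_R\lambda)\int_{\R^4}u^2dx.$$
Choosing first $\epsilon$ and then $\lambda$ small, we conclude that $u\equiv0$. $\hfill\Box$

\subsection{Nonexistence in star-shaped domains}

\noindent{\it Proof of Theorem 1.5.} Let $u\not\equiv0$ be a nonnegative solution of (\ref{Nav}). It belongs to $W^{4,p}(\Omega)$ for all $p<\infty$. Put $v=-\Delta u$, $d\mu=\lambda f(u)dx$ and $d(x)={\rm dist}(x,\partial\Omega)$. Both $u$ and $v$ are positive and superharmonic. Let $G$ and $K$ be the Green function and the Poisson kernel of $-\Delta$ in $\Omega$. We use the standard bounds (see \cite{CZ})
$$c\,d(x)d(y)\leq G(x,y)\leq C|x-y|^{-2},\qquad K(x,\zeta)\geq c\,d(x)|x-\zeta|^{-4}.$$
Here and below $c$ and $C$ depend only on $\Omega$.

The Rellich identity \cite{Mit} reads $\int_{\partial\Omega}(x\cdot\nu)u_\nu v_\nu\,dS=4\lambda\int_\Omega F(u)dx$. Let $H$ be the harmonic function with boundary values $|u_\nu|$. By Green's formula and the assumption on $\Omega$,
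\be\label{pohN}
0<I:=\int_{\partial\Omega}u_\nu v_\nu\,dS=\int_\Omega H\,d\mu\leq C\lambda\int_\Omega F(u)dx.
\ee

Take a Whitney covering of $\Omega$, and let $\bar u_j=r_j^{-4}\int_{4B_j}u\,dx$. The mean value inequality gives $u\geq c\bar u_j$ on $B_j$. By comparison, $u\geq c\bar u_jr_j^2G(\cdot,x_j)$ outside $B_j$. Hence $|u_\nu|\geq c\bar u_jr_j^2K(x_j,\cdot)$, and
\be\label{HN}
H(x_j)\geq c\bar u_jr_j^2\int_{\partial\Omega}K(x_j,\zeta)^2dS\geq\frac{c\bar u_j}{r_j}\geq c\bar u_j.
\ee

Next let $M=\int_\Omega d(x)\,d\mu(x)$. The lower bound for $G$ gives $v\geq cMd$, and then $u\geq cMd$. Thus $I\geq cM^2$. For $\psi\in L^2(\Omega)$, the solution of $\Delta^2\varphi=\psi$ with $\varphi=\Delta\varphi=0$ on $\partial\Omega$ satisfies $|\varphi|\leq C\|\psi\|_{L^2}\,d$, because $W^{4,2}(\Omega)\subset C^1(\overline\Omega)$. Since $\int u\psi\,dx=\int\varphi\,d\mu$, it follows that
$$\|u\|_{L^2}^2\leq CM^2\leq CI.$$

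For small $\lambda$ we now sum (\ref{local}) over the covering. Using (\ref{pohN}), (\ref{HN}) and Harnack's inequality for $H$, we get
$$I\leq C\epsilon\sum_j\bar u_j\,\mu(3B_j)+CC_\epsilon\lambda\sum_jr_j^4\bar u_j^2\leq C\epsilon I+CC_\epsilon\lambda\|u\|_{L^2}^2\leq C(\epsilon+C_\epsilon\lambda)I.$$
This is a contradiction if first $\epsilon$ and then $\lambda$ are small. $\hfill\Box$

\subsection{Sign-changing solutions for arbitrary growth}

We use the symmetry class of Bartsch--Willem \cite{BW}. Write $x=(x',x'')\in\R^2\times\R^2$. Let $Y$ be the closed subspace of $W^{2,2}(\R^4)$ of functions that depend only on $|x'|$ and $|x''|$ and satisfy $u(x'',x')=-u(x',x'')$. It is infinite dimensional, and its nonzero elements change sign. We give it the equivalent norm
$$\|u\|^2=\int_{\R^4}\bigl(|\Delta u|^2+\tau|\nabla u|^2+\sigma u^2\bigr)dx.$$
The point is that functions in $Y$ are bounded.\\

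\noindent{\bf Lemma 3.3.} {\it Every $u\in Y$ satisfies $|u(x)|\leq C\min\{1,|x|^{-1/2}\}\|u\|$. In particular, $Y$ is compactly embedded in $L^3(\R^4)$.}\\

\noindent{\it Proof.} Let $|x|\geq3$. By symmetry we may assume $|x'|\geq|x''|$. Regard $u(y)$ as a function of $(\rho,y'')\in\R^3$, where $\rho=|y'|$. Its first and second derivatives in these variables are bounded by $|\nabla u|$ and $|\nabla^2u|$. On the unit ball centred at $(|x'|,x'')$ we have $\rho\geq|x|/3$, and the volume element is $2\pi\rho\,d\rho\,dy''$. The embedding $W^{2,2}\subset L^\infty$ in dimension three gives
\be\label{shell}
|u(x)|^2\leq C|x|^{-1}\|u\|^2_{W^{2,2}(\{y:\,||y|-|x||<1\})}.
\ee
This is the required bound for $|x|\geq3$.

Let $A=\{2<|y|<4\}$. The function $u$ is even and changes sign under the exchange of $y'$ and $y''$. So it is orthogonal in $L^2(A)$ to all affine functions. By (\ref{shell}) and the Poincar\'e inequality,
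$$\sup_{|x|=3}|u|\leq C\|\nabla^2u\|_{L^2(A)}\leq C\|\Delta u\|_{L^2(\R^4)}.$$
In dimension four the right side is invariant under dilations, and dilations preserve $Y$. Hence the same bound holds on every sphere centred at the origin. Compactness follows from Rellich's theorem and the uniform decay at infinity. $\hfill\Box$\\

\noindent{\it Proof of Theorem 1.6.} By Lemma 3.3, the map $u\mapsto f(u)$ is continuous from $Y$ to $L^2(\R^4)$. So the even functional
$$J(u)=\frac12\|u\|^2-\lambda\int_{\R^4}F(u)dx$$
is of class $C^1$ on $Y$. By the same lemma, $J(u)\geq\|u\|^2/4$ for small $\|u\|$. Since $F(s)\geq F(1)(|s|^q-s^2)$, we have $J(u)\to-\infty$ as $\|u\|\to\infty$ in any finite dimensional subspace.

Let $(u_k)$ be a Palais--Smale sequence. The condition $qF\leq sf$ shows that it is bounded in $Y$, and hence in $L^\infty$. Along a subsequence, $u_k\rightharpoonup u$ in $Y$ and $u_k\to u$ in $L^3$. For every $\epsilon>0$ we have $|f(u_k)|\leq\epsilon|u_k|+C_\epsilon u_k^2$, with $C_\epsilon$ independent of $k$. Therefore $\int f(u_k)(u_k-u)dx\to0$, and so $u_k\to u$ in $Y$. The symmetric mountain-pass theorem (\cite{Rab}, Theorem 9.12) now gives an unbounded sequence of critical values of $J$.

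Let $u\in Y$ be a critical point. The function $f(u)\in L^2(\R^4)$ has the same symmetries as $u$. Hence the solution $w\in W^{2,2}(\R^4)$ of $\Delta^2w-\tau\Delta w+\sigma w=\lambda f(u)$ lies in $Y$. Since $u-w$ is orthogonal to $Y$, we have $u=w$. Thus $u$ solves (\ref{P4}).

For a ball $B$ centred at the origin, we work in the subspace of $W^{2,2}(B)\cap W_0^{1,2}(B)$ with the same symmetries, normed by $\|\Delta u\|_{L^2}$. An extension operator commuting with the orthogonal group maps this space boundedly into $Y$. So Lemma 3.3 holds in it, and the rest of the proof is unchanged. $\hfill\Box$

\end{document}
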